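\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Ground States of Gauged Linear Quantum Mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
One-dimensional gauged linear sigma models with two supercharges are studied at finite coupling, for any compact connected gauge group and generic Fayet--Iliopoulos parameter. Under the usual projectivity condition on the charges, the supercharge is shown to be Fredholm in each flavour sector, and its index is shown to be the Jeffrey--Kirwan residue predicted by Hori, Kim and Yi. For positive real masses, and for massless models obeying a compactness condition, the ground states themselves are identified with sheaf cohomology on the Higgs branch.
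\end{abstract}

\section{Introduction}

Much of the counting of BPS particles, vortices and instantons rests on two assertions about gauged supersymmetric quantum mechanics. The first is that its Witten index is a Jeffrey--Kirwan residue. The second is that its ground states are the cohomology of the Higgs branch. The obstacle to proving either from the Hamiltonian is that the potential has unbounded valleys, one for each pattern of unbroken gauge symmetry. The resolvent is in general not compact, and even the existence of a gap above zero has to be established.

The residue formula was obtained by Hori, Kim and Yi \cite{HKY}, and independently in \cite{CS,HKKP}, by localizing a path integral in a singular limit of the gauge coupling. The description of the ground states has been argued from effective theories on the Higgs and Coulomb branches \cite{Denef,HKY,Wong}. It is stated as an expectation in \cite[Section 2.3.4]{BF}, where the gap is assumed. On the geometric side, residue formulas for integrals over quotients are theorems \cite{JK,BV,Martin,SV}, and Ontani \cite{Ontani} has proved such formulas for virtual invariants of critical loci. These theorems do not involve the Hamiltonian. To our knowledge, neither assertion has been proved for the general two-supercharge model.

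Here we prove the residue formula for every compact connected gauge group, all polynomial interactions and all values of the couplings (Theorem \ref{thm_index}). We determine the ground states for compact models (Theorem \ref{thm_compact}) and for positive masses (Theorem \ref{thm_positive}). No adiabatic limit is taken. Throughout, the Fayet--Iliopoulos parameter lies inside a phase; threshold states on the phase boundaries are not treated.

Section 2 defines the model and its Higgs branch. In Section 3 a Fourier transform turns the supercharge into a Koszul complex on a real quadric, which settles the compact case. In Section 4 the index of a general model is reduced to that of a compact one. Section 5 treats positive masses by means of weighted Hilbert spaces. The geometric residue formula needed in Section 4 is derived in Section 6.

\section{The gauged and geometric models}

Let $K$ be a compact connected Lie group of dimension $r$ and rank $\ell$, with maximal torus $T$, Weyl group $W$ and complexification $G$. Put $\fp=i\,\mathrm{Lie}\,K$, $\ft=i\,\mathrm{Lie}\,T$ and $\fg=\mathrm{Lie}\,G$. Let $F$ be a possibly trivial torus of flavour symmetries. The model of \cite[Section 2.1]{HKY} is specified by
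\begin{itemize}
\item a unitary representation $V=\C^N$ of $K\times F$;
\item a finite-dimensional $\mathbb{Z}_2$-graded unitary representation $M$ of $K\times F$, and an equivariant holomorphic polynomial map $\delta:V\to\mathrm{End}^{\mathrm{odd}}M$ with $\delta^2=0$;
\item a $K$-invariant Fayet--Iliopoulos parameter $\zeta\in\fp^*$ and a real mass $m\in i\,\mathrm{Lie}\,F$;
\item an invariant inner product on $\fp$, which contains the gauge couplings.
\end{itemize}
Fermi multiplets correspond to an exterior algebra $M$ with $\delta=E\wedge{}+\iota(J)$, where $\iota$ denotes contraction. Wilson lines and the charge of the fermionic vacuum are included in $M$.

We choose coordinates $\phi_i$ on $V$ in which $T$ acts with weights $q_i\in\ft^*$, an element $y\in F$ with eigenvalues $y_i$, and $m$ with eigenvalues $m_i$. Elements $\sigma\in\fp$ act as hermitian matrices. We define the moment map $\mu$, and two abbreviations, by
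$$
 \la\sigma,\mu(\phi)\ra=\la\phi,\sigma\phi\ra,\qquad
 \nu:=\la\phi,m\phi\ra,\qquad \alpha:=(\sigma+m)\phi .
$$
The Hilbert space and the supercharge are
$$
 \cH=\big(L^2(\fp\times V)\otimes\Lambda\fg^*\otimes\Lambda\bar V^*\otimes M\big)^K,
$$
\begin{equation}\label{Q}
 Q=\sum_a d\sigma_a\wedge\Big(\frac{\partial}{\partial\sigma_a}+\mu_a-\zeta_a\Big)
  +\sum_j d\bar\phi_j\wedge\Big(\frac{\partial}{\partial\bar\phi_j}+\alpha_j\Big)+\delta(\phi).
\end{equation}
Tensor products are graded, and the fermion parity is the total degree minus $r$. We have $Q=e^{-h}(d_\sigma+\bar\partial+\delta)e^h$ with $h=\la\sigma,\mu-\zeta\ra+\nu$, so $Q^2=0$.

Put $D=Q+Q^*$ and $H=D^2$. The principal symbols are constant, so cutting off and mollifying shows that the invariant $C_0^\infty$ functions form a core for the maximal realizations of $Q$, $Q^*$ and $D$. Thus $D$ is self-adjoint, and $\|D\psi\|^2=\|Q\psi\|^2+\|Q^*\psi\|^2$. Let $\cH_n$ be the subspace on which $F$ acts by the character $y^n$. On it, $H$ differs from the physical Hamiltonian only by the constant given by the BPS bound.

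We assume throughout that $\zeta$ is \emph{generic}: it is not a nonnegative combination of fewer than $\ell$ of the weights $q_i$. The connected components of the set of generic $\zeta$ are the \emph{phases}. Genericity controls the valleys $\sigma\phi=0$ as follows. Here and below, $c$ and $C$ denote positive constants.

\begin{lem}\label{lem_valley}
There is a smooth map $\tau_0:\fp\setminus\{0\}\to\fp$, homogeneous of degree zero, such that for all $\phi\in V$
$$
 \la\tau_0(\sigma),\mu(\phi)-\zeta\ra\ \ge\ 1-C|\sigma\phi|^2/|\sigma|^2 .
$$
\end{lem}
\begin{proof}
The condition is convex in $\tau_0$, so it is enough to satisfy it near one unit vector $\sigma_0$, which we may take in $\ft$. By genericity and Carath\'eodory's theorem, $\zeta$ is outside the cone spanned by the weights that vanish on $\sigma_0$. Hence some $\xi\in\ft$ is nonnegative on $\ker\sigma_0\subset V$ and has $\la\xi,\zeta\ra=-1$.

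Near $\sigma_0$ write $\sigma=\mathrm{Ad}_k\sigma'$, where $[\sigma',\sigma_0]=0$ and $(k,\sigma')$ is close to $(1,\sigma_0)$ and smooth in $\sigma$. Both $\xi$ and $\sigma'$ preserve $\ker\sigma_0$ and its orthogonal complement, and $\sigma'^2\ge c$ on the latter. So $\xi+C\sigma'^2\ge0$ on $V$, and $\mathrm{Ad}_k\xi$ has the required property.
\end{proof}

In particular, $K$ acts on $\mu^{-1}(\zeta)$ with finite stabilizers. We recall the Kempf--Ness correspondence \cite{KN,King}. The set $V^s=G\mu^{-1}(\zeta)$ is the stable, and also the semistable, locus for any character $\theta$ of $G$ in the phase of $\zeta$. The group $G$ acts properly on it, and
$$
 X:=\mu^{-1}(\zeta)/K=V^s/G
$$
is a complex orbifold, projective over $\mathrm{Spec}\,\C[V]^G=\mu^{-1}(0)/K$.

The pair $(M,\delta)$ descends to a two-periodic complex $\cM$ of holomorphic orbifold vector bundles on $X$. The Higgs branch is the set where $\cM$ is not exact. The geometric prediction for the ground states is the hypercohomology $\HH(X,\cM)$, that is, the cohomology of $\bar\partial+\delta$ on smooth $\cM$-valued $(0,*)$-forms, with no growth condition. It depends on $\zeta$ only through its phase, and not at all on the gauge couplings or on $m$.

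\section{Ground states of compact models}

We call the model \emph{compact} if, for some $R,\varepsilon>0$, there are smooth functions $s(\phi)\in\mathrm{End}^{\mathrm{odd}}M$, $\tau(\phi)\in\fp$ and $f(\phi)\in\mathbb{R}$ on the set
$$
 \Omega=\{|\phi|>R,\ |\mu(\phi)|<\varepsilon|\phi|\}
$$
such that $s$, $\nabla s$, $\tau$ and $|\phi|\nabla\tau$ are bounded, and
\begin{equation}\label{compact}
 \{\delta,s\}=f\cdot 1_M,\qquad f+\la\tau,\mu-\zeta\ra\ge c(1+|\nabla f|).
\end{equation}
This is a quantitative form of compactness of the Higgs branch: it shows that $\delta(\phi)$ is exact at all distant points of $\mu^{-1}(\zeta)$. It is verified for the standard models in Section \ref{sec_examples}.

\begin{thm}\label{thm_compact}
For a compact model and any $m$, including $m=0$, the operator $D$ is Fredholm on $\cH$, and
$$
 \ker H\cong\HH(X,\cM)
$$
as graded representations of $F$.
\end{thm}

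We first compute the cohomology of $Q$ with no condition at large $\phi$, and then show that square-integrability does not change it. Let $\cC$ be the complex of $K$-invariant $\psi$ such that $\psi$ and $Q\psi$ are square-integrable on $\fp\times\{|\phi|\le R'\}$ for every $R'$.

\begin{prop}\label{prop_local}
For every model, compact or not, the cohomology of $\cC$ is $F$-equivariantly isomorphic to $\HH(X,\cM)$.
\end{prop}

\subsection{Fourier coordinates}

After a Fourier transform in $\sigma$, with dual variable $p\in\fp^*$, \eqref{Q} becomes
$$
 Q=L+\bar\partial\nu\wedge{}+w\wedge{}+\delta,\qquad w:=\mu(\phi)-\zeta+ip\ \in\fg^*,
$$
where
$$
 L=\sum_j d\bar\phi_j\wedge L_j,\qquad
 L_j=\frac{\partial}{\partial\bar\phi_j}+i\sum_a\frac{\partial\mu_a}{\partial\bar\phi_j}\frac{\partial}{\partial p_a}.
$$
Direct differentiation gives
\begin{equation}\label{CR}
 L_jw=0,\qquad |L_j\bar w|\le C|\phi| .
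\end{equation}
Thus $L$ is the tangential Cauchy--Riemann operator of the quadric
$$
 \mathcal{S}=\{(\phi,w)\in V\times\fg^*:\ \re w=\mu(\phi)-\zeta\},
$$
and $w\wedge$ is a Koszul differential with zero set $Y=\mu^{-1}(\zeta)\times\{0\}$. The relation between quadrics and weighted $\bar\partial$-operators is classical; see for example \cite{PR}.

We use the following form of the Koszul argument of \cite{Hormander67}. Suppose that, on an open set, $b(\phi,p)$ is a smooth odd endomorphism of $\Lambda\fg^*\otimes M$ with $\{w\wedge{}+\delta,b\}=1$. Then $\{Q,b\}=1+(Lb)$. The matrix $(Lb)=\sum d\bar\phi_j\wedge(L_jb)$ is nilpotent, and it commutes with $Q$ because $Q^2=0$. Hence the multiplication operator
\begin{equation}\label{B}
 B:=\sum_{k=0}^N\big(-(Lb)\big)^k\,b\qquad\text{satisfies}\qquad\{Q,B\}=1 .
\end{equation}
It is bounded wherever $b$ and the $L_jb$ are. These derivatives need not be small, which is why the couplings can be arbitrary. If $\chi$ is a smooth function and $b$ is defined on the support of $1-\chi$, then
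\begin{equation}\label{P}
 P:=1-\{Q,(1-\chi)B\}=\chi+(L\chi)B
\end{equation}
is a chain map, homotopic to the identity, which vanishes off the support of $\chi$. Away from $Y$ one can always take $b_0:=\iota(\bar w)/|w|^2$.

\begin{proof}[Proof of Proposition \ref{prop_local}]
Multiplying by $e^\nu$, we may assume $m=0$. All choices below are made $K\times F$-invariant.

At a point of $Y$, the derivative of $\la\xi,\re w-\mu+\zeta\ra$ along the action of $\xi\in\fp\setminus\{0\}$ is $-2|\xi\phi|^2\neq0$. So the directions generated by $\fp$ are complementary to $T\mathcal{S}$ along $Y$. Moreover $G\times_KY\to V^s\times\{0\}$ is a diffeomorphism and the action is proper. Therefore $Y$ has a neighbourhood $U\subset\mathcal{S}\cap\{|w|<1\}$ such that $G\times_KU\to V^s\times\fg^*$ is an open embedding. This identifies $U/K$ with a neighbourhood $U'$ of the zero section in the holomorphic vector bundle $(V^s\times\fg^*)/G$ over $X$.

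If $\xi\in\fg$ generates a vector in the complex tangent space of $\mathcal{S}$ at a point of $U$, then both $\xi$ and $i\xi$ lie in $\mathrm{Lie}\,K$, so $\xi=0$. Since $\dim_\C U'=N$, the vectors $L_j$ project to a basis of $T^{0,1}U'$. Consequently, on $K$-invariant sections over $U$, the operator $Q$ is the differential $\bar\partial+w\wedge{}+\delta$ on $U'$, with $w$ the tautological section.

Apply \eqref{P} with $b=b_0$, where $\chi=1$ near $Y$ and the support of $\chi$ is closed in $\mathcal{S}$ and contained in $U$. Over a bounded set of $\phi$ this support is compact, and $(1-\chi)B$ is bounded. So restriction to $U$ is a homotopy equivalence, with inverse $P$, from $\cC$ to the complex of locally square-integrable forms on $U'$.

Finally, consider two chain maps defined on the smooth forms on $U'$. One is the inclusion into the $L^2_{\mathrm{loc}}$ complex. The other takes the component in the trivial representation $\Lambda^r\fg^*$ and restricts it to $X$. For $\delta=0$ both induce isomorphisms in cohomology, by the Dolbeault lemma and the Koszul resolution of the zero section. For general $\delta$, their mapping cones are double complexes whose columns are exact and of bounded length, so the cones remain acyclic.
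\end{proof}

\subsection{The region of large fields}

\begin{proof}[Proof of Theorem \ref{thm_compact}]
For $\phi\in\Omega$ put
$$
 b_1:=\frac{s+\iota(\tau)}{a},\qquad a:=f+\la\tau,w\ra .
$$
By \eqref{compact}, $\{w\wedge{}+\delta,b_1\}=1$ and $|a|\ge c(1+|\nabla f|)$. By \eqref{CR}, $L_ja=L_jf+\la L_j\tau,w\ra$. After increasing $R$, it follows that $b_1$ and the $L_jb_1$ are defined and bounded on $\{|\phi|>R,\ |w|<\varepsilon|\phi|/2\}$.

Let $\chi_1$ be supported in this set and equal to $1$ on $\{|\phi|\ge2R,\ |w|\le\varepsilon|\phi|/4\}$. We take it to be a product of functions of $|\phi|$ and of $|w|/|\phi|$, so that $L_j\chi_1$ is bounded by \eqref{CR}. Then
$$
 b:=\chi_1b_1+(1-\chi_1)b_0
$$
is defined off the compact set $Y_R=Y\cap\{|\phi|\le2R\}$. Outside any neighbourhood of $Y_R$ we have $|w|\ge c(1+|\phi|)$ on the support of $1-\chi_1$, so $b$ and the $L_jb$ are bounded there. Averaging over $K\times F$ makes $b$ equivariant and preserves these properties.

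Now use \eqref{P} with an invariant $\chi\in C_0^\infty$ equal to $1$ near $Y_R$. The bounded homotopy $(1-\chi)B$ preserves both $\dom Q\subset\cH$ and $\cC$, while $P$ maps $\cC$ into $\dom Q$. So these two complexes have the same cohomology, and Proposition \ref{prop_local} gives
$$
 \ker Q/\ran Q\cong\HH(X,\cM).
$$
The right side is finite-dimensional, since the cohomology sheaves of $\cM$ are coherent and compactly supported. A closed operator whose range has finite codimension in a closed subspace has closed range. Hence $Q$, $Q^*$ and $D$ have closed range, and $\ker D\cong\ker Q/\ran Q$.
\end{proof}

\subsection{Examples}\label{sec_examples}

(a) If $\mu^{-1}(0)=\{0\}$, then $\Omega$ is empty for large $R$, and every $(M,\delta)$ gives a compact model.

(b) Let $\delta=E\wedge{}+\iota(J)$ have homogeneous components $E_a$, $J_a$ of positive degrees $d_a$, $d_a'$. Suppose that $\mu$, $E$ and $J$ vanish together only at the origin. Then \eqref{compact} holds with $\tau=0$ and
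$$
 s=\iota(E')+J'\wedge{},\qquad E'_a=\bar E_a|\phi|^{-2d_a},\quad J'_a=\bar J_a|\phi|^{-2d'_a},
$$
because $f$ is homogeneous of degree zero and positive on $\mu^{-1}(0)\setminus\{0\}$.

(c) Models with four supercharges have $\phi=(v,\Sigma)\in V_0\oplus\fg$, $M=\Lambda V_0^*$ and $\delta=\iota(\Sigma v)+d\mathcal{W}\wedge{}$, where $\mathcal{W}(v)$ is an invariant polynomial. Let $\mathcal{W}$ be zero or homogeneous of degree $d\ge2$, and suppose that $\mu(v,0)$ and $d\mathcal{W}(v)$ vanish together only at $v=0$. This includes acyclic quivers and smooth projective hypersurfaces. We check that such a model is compact.

Write $\Sigma=\Sigma_1+i\Sigma_2$ with $\Sigma_j\in\fp$. For $\xi=[\Sigma,\Sigma^*]$ we have $\la\xi,\mu\ra=|\xi|^2+|\Sigma^*v|^2-|\Sigma v|^2$, and therefore $|\Sigma_j\phi|^2\le C(|\Sigma v|^2+|\mu|^2)$. Put $\tau=\sum_j\chi_j\tau_0(\Sigma_j)$. Here $\chi_j\ge0$ is a function of $|\Sigma_j|/|\phi|$ that vanishes near $0$, chosen so that $\chi_1+\chi_2\ge1$ where $|\Sigma|\ge|\phi|/2$. As in (b), there is a bounded $s$ with bounded gradient for which
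$$
 f=A|\Sigma v|^2|\phi|^{-2}+|d\mathcal{W}|^2|\phi|^{2-2d}.
$$
For a large constant $A$, Lemma \ref{lem_valley} gives on $\Omega$
$$
 f+\la\tau,\mu-\zeta\ra\ \ge\ \chi_1+\chi_2+|\Sigma v|^2|\phi|^{-2}+|d\mathcal{W}|^2|\phi|^{2-2d}-C\varepsilon^2 .
$$
The equations $\mu=0$, $\Sigma v=0$, $d\mathcal{W}=0$ force $\xi=0$ and then $v=0$. By homogeneity the right side is therefore at least $c(1+|\Sigma v|^2|\phi|^{-2})$ for small $\varepsilon$ and large $R$. This implies \eqref{compact}.

On $V^s$ the equation $\Sigma v=0$ forces $\Sigma=0$, since stabilizers are finite, and the complex $\iota(\Sigma v)$ resolves the holomorphic forms on $X'=V_0^s/G$. So Theorem \ref{thm_compact} gives $\ker H\cong\HH(X',(\Omega^\bullet_{X'},d\mathcal{W}\wedge))$. For $\mathcal{W}=0$ this is $H^*(X',\C)$.

\section{The index for real masses}

We now allow any $\delta$. We call $m$ \emph{projective} if, for each $\sigma\in\ft$, the weights $q_i$ with $q_i(\sigma)+m_i=0$ lie in an open half-space of $\ft^*$. This is the condition under which Jeffrey--Kirwan residues are defined.

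The one-loop determinant of the model is
$$
 Z(t,y)=\str_M(t,y)\,\frac{\prod_{\beta}(1-t^\beta)}{\prod_{i=1}^N(1-t^{-q_i}y_i^{-1})},\qquad t\in T_\C,
$$
where $\beta$ runs over all roots. Treat $y_1,\dots,y_N$ at first as independent variables, so that all poles are simple. Then the sum of Jeffrey--Kirwan residues of $Z\,dt/t$, divided by $|W|$, is
\begin{equation}\label{JK}
 \mathcal{J}:=\frac1{|W|}\sum_{S}\frac1{|\det q_S|}
 \sum_{\substack{t\in T_\C\\ t^{q_i}y_i=1,\ i\in S}}
 \frac{\str_M(t,y)\prod_\beta(1-t^\beta)}{\prod_{j\notin S}(1-t^{-q_j}y_j^{-1})}.
\end{equation}
Here $S$ runs over the $\ell$-element sets of indices whose weights span a cone containing $\zeta$. For projective $m$, this rational function has a well-defined restriction $\mathcal{J}(y)$ to $F$; see Lemma \ref{lem_toric}. Residues at projective poles are continuous when the poles are split in this way \cite{BV,SV}, so $\mathcal{J}(y)$ is the right side of \cite[(1.6)]{HKY}, up to the convention for the overall sign.

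\begin{thm}\label{thm_index}
Let $m$ be projective. Then $D$ is Fredholm on each $\cH_n$, and has no kernel there when $\la m,n\ra$ is large. The Witten index
$$
 I(y):=\sum_n y^n\,\big(\dim\ker H|_{\cH_n^{\mathrm{even}}}-\dim\ker H|_{\cH_n^{\mathrm{odd}}}\big)
$$
is the expansion of $\mathcal{J}(y)$ in the chamber of $m$. More precisely, there is a product $\Delta=\prod_j(1-y^{a_j})$, with all $\la m,a_j\ra\neq0$, such that $\Delta\mathcal{J}$ is a Laurent polynomial and $\Delta I=\Delta\mathcal{J}$.
\end{thm}

These properties determine $I$, since multiplication by $\Delta$ is injective on series supported in a half-space $\la m,n\ra\le C$. For a compact model, Theorem \ref{thm_compact} shows that $I$ does not depend on $m$. So $I=\mathcal{J}$ holds at $m=0$ as well, provided that $F$ admits some projective mass.

The proof rests on an estimate at infinity in which $\delta$ does not appear. It allows us to replace $\delta$ by an interaction that makes the model compact.

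\subsection{An estimate at infinity}

Anticommutator estimates of the following kind are familiar in $L^2$ Hodge theory; see for example \cite{DX}.

\begin{lem}\label{lem_virial}
Let $\tau$ be a smooth $\fp$-valued function, and $a,b$ smooth real functions, on an open subset of $\fp\times V$. Put $u=(a\sigma+bm)\phi$ and
$$
 \Gamma=\la\tau,\mu-\zeta\ra+\re\la u,\alpha\ra+\tfrac12 b\la m,n\ra,\qquad
 \mathcal{E}=|\nabla\tau|+|\nabla u|+|a\sigma|+|b| .
$$
For smooth $\psi\in\cH_n$ with compact support in this set,
$$
 \int(\Gamma-C\mathcal{E})|\psi|^2\ \le\ C\|D\psi\|\,\big\|(|\tau|+|u|)\psi\big\|,
$$
where $C$ is independent of $\tau,a,b,n$ and $\delta$.
\end{lem}
\begin{proof}
Let $\iota$ be contraction with the vector field $\tau\cdot\partial_\sigma+\bar u\cdot\partial_{\bar\phi}$. It anticommutes with $\delta$, so
$$
 \{Q,\iota\}=\tau\cdot\partial_\sigma+\bar u\cdot\partial_{\bar\phi}+\la\tau,\mu-\zeta\ra+\la u,\alpha\ra+O(|\nabla\tau|+|\nabla u|).
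$$
Write $\bar u\cdot\partial_{\bar\phi}=\frac12(\partial_u+i\partial_{iu})$ in terms of real directional derivatives. After integration by parts, the real vector fields $\tau\cdot\partial_\sigma$ and $\partial_u$ contribute only their divergences to $\re\la\psi,\{Q,\iota\}\psi\ra$.

The group $e^{it\sigma}\subset K$ fixes the point $\sigma$. Gauge invariance therefore gives $|\partial_{i\sigma\phi}\psi|\le C|\sigma||\psi|$ pointwise. In the same way, $\psi\in\cH_n$ gives $\partial_{im\phi}\psi=-i\la m,n\ra\psi+O(|\psi|)$. So $\re\la\psi,\{Q,\iota\}\psi\ra\ge\int(\Gamma-C\mathcal{E})|\psi|^2$. The claim follows from $\la\psi,\{Q,\iota\}\psi\ra=\la Q^*\psi,\iota\psi\ra+\la\iota^*\psi,Q\psi\ra$.
\end{proof}

\begin{lem}\label{lem_projective}
If $m$ is projective, there are a constant $C_1$ and a bounded smooth map $\tau_1:\fp\to\fp$ with bounded gradient such that
$$
 \la\tau_1(\sigma),\mu(\phi)\ra+C_1|\alpha|^2\ \ge\ |\phi|^2+|\alpha|^2 .
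$$
\end{lem}
\begin{proof}
There are only finitely many sets $S$ of indices. So for some $\epsilon>0$, each system $q_i(\sigma)+m_i=0$, $i\in S$, that can be solved to within $\epsilon$ can be solved exactly. For each such $S$ fix $\xi_S\in\ft$ with $q_i(\xi_S)\ge2$ for $i\in S$.

Given $\sigma_0\in\ft$, take $S=\{i:|q_i(\sigma_0)+m_i|<\epsilon\}$. Then $\xi_S+C(\sigma_0+m)^2\ge2$ on $V$, with $C$ independent of $\sigma_0$. Hence $\xi_S+2C(\sigma+m)^2\ge1$ for all $\sigma\in\fp$ in a ball of fixed radius about $\sigma_0$. Conjugate by $K$, and patch with a partition of unity of bounded overlap and bounded gradients.
\end{proof}

\begin{prop}\label{prop_fredholm}
Let $m$ be projective. For each $n$ there are a constant $C_3$ and a ball $\mathcal{B}\subset\fp\times V$, both independent of $\delta$, such that
\begin{equation}\label{coercive}
 \|\psi\|^2\le C_3\big(\|D\psi\|^2+\|1_{\mathcal{B}}\psi\|^2\big),\qquad\psi\in\cH_n\cap\dom D .
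\end{equation}
If $\la m,n\ra$ is large, the last term can be omitted.
\end{prop}
\begin{proof}
Let $\la\sigma\ra=(1+|\sigma|^2)^{1/2}$. Let $\chi=\chi(|\sigma|/R)$ vanish for $|\sigma|\le R$ and equal $1$ for $|\sigma|\ge2R$. We apply Lemma \ref{lem_virial} with
$$
 \tau=\frac{\tau_1}{\la\sigma\ra}+A\chi\tau_0,\qquad u=\frac{C_1\alpha}{\la\sigma\ra},\qquad\text{and put}\quad
 \Theta=\frac{|\phi|^2+|\alpha|^2}{\la\sigma\ra}.
$$
On the support of $\chi$ we have $|\sigma\phi|^2/|\sigma|^2\le C\Theta/R$. Also $\mathcal{E}\le C(1+\Theta^{1/2}+A/R)$. If $R/A$ is a sufficiently large constant, Lemmas \ref{lem_valley} and \ref{lem_projective} give
$$
 \Gamma-C\mathcal{E}\ \ge\ \tfrac12\Theta+A\chi-C_2+\frac{C_1\la m,n\ra}{2\la\sigma\ra},
$$
with $C_2$ independent of $A$ and $n$. Choose $A=C_2+1+C_1\max(0,-\la m,n\ra)$. Then the right side is at least $1+\Theta/4$ outside a ball. If $\la m,n\ra$ is large, this holds everywhere. Since $|\tau|^2+|u|^2\le C(1+\Theta)$, the estimate follows.
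\end{proof}

\subsection{Reduction to a compact model}

\begin{proof}[Proof of Theorem \ref{thm_index}]
Since $D$ is elliptic, $1_{\mathcal{B}}$ is compact on $\dom D$. So Proposition \ref{prop_fredholm} proves the first two assertions.

Next we show that the index on $\cH_n$ does not depend on $\delta$. Let $D_t$ be the operator with $t\delta$ in place of $\delta$, and let $t_k\to t$. There is a common core, so $D_{t_k}\to D_t$ in the strong resolvent sense. Choose $\lambda>0$ such that $C_3\lambda^2<1$ and $D_t$ has no nonzero spectrum in $[-2\lambda,2\lambda]$. The spectral projections $\Pi_k$ of $D_{t_k}$ on $[-\lambda,\lambda]$ converge strongly to the projection $\Pi$ on $\ker D_t$.

Suppose that, for infinitely many $k$, there is a unit vector $\psi_k\in\ran\Pi_k$ orthogonal to $\ran\Pi$. Then $\psi_k\to0$ weakly. By ellipticity $1_{\mathcal{B}}\psi_k\to0$ in norm, which contradicts \eqref{coercive}. So for large $k$ the projections $\Pi_k$ and $\Pi$ have equal rank in each parity. Since $\ind D_{t_k}=\str\Pi_k$, the index is constant in $t$.

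Choose homogeneous generators of $\C[V]^G$ that are eigenvectors of $F$. Let $f_1,\dots,f_k$ be those whose weights $a_j$ satisfy $\la m,a_j\ra\ne0$, and let $d_j>0$ be their degrees. We claim that
\begin{equation}\label{nofixed}
 \mu(\phi)=0,\quad f_1(\phi)=\dots=f_k(\phi)=0\quad\Longrightarrow\quad\phi=0 .
\end{equation}
Indeed, all invariants then agree at the points $\phi$ and $e^{itm}\phi$ of $\mu^{-1}(0)$, so these points lie in one $K$-orbit. Hence $(\sigma+m)\phi=0$ for some $\sigma\in\fp$, and Lemma \ref{lem_projective} gives $\phi=0$.

Let $M'=M\otimes\Lambda\C^k$, where $K$ acts trivially on $\C^k$ and $F$ acts with the weights $a_j$. Equip it with $\delta'=\iota(f_1,\dots,f_k)$, discarding $\delta$. The index does not depend on the differential, so the new model has index $\Delta I$. By \eqref{nofixed} and the argument of Example (b), it is compact. Theorem \ref{thm_compact} now shows that $\Delta I$ is the graded character of $\HH(X,\cM')$.

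The cohomology sheaves of $\cM'$ have projective support, so this hypercohomology can be computed algebraically. It has an additional grading, from the scaling of $V$ by $z\in U(1)$. By additivity of Euler characteristics and Lemma \ref{lem_abel} below, its character is
$$
 \prod_j(1-y^{a_j}z^{-d_j})\cdot\mathcal{J}\big|_{y_i\to zy_i}.
$$
By Lemma \ref{lem_toric} we may put $z=1$, which gives $\Delta I=\Delta\mathcal{J}$.
\end{proof}

\section{Ground states for positive masses}

When all $m_i$ are positive, we can determine the ground states without any assumption on $\delta$ or on the Higgs branch. This applies, for instance, to the ADHM model of instantons.

\begin{thm}\label{thm_positive}
If $m$ is positive definite on $V$, then $D$ is Fredholm on each $\cH_n$, and
$$
 \ker H|_{\cH_n}\cong\HH(X,\cM)_n .
$$
\end{thm}

We fix $n$ and work in this sector. By Proposition \ref{prop_local}, we must compare $\cH_n$ with a complex in which arbitrary growth in $\phi$ is allowed. We do so through weighted Hilbert spaces, using an estimate that is uniform in the weight. Weighted spaces, with a partition of unity that separates off the valleys, were used for a two-dimensional supersymmetric model in \cite{Lundholm}. The passage to the limit follows H\"ormander \cite[Section 3.4]{Hormander65}.

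\subsection{A uniform weighted estimate}

Write $x=(\sigma,\phi)$. For a large $R$, chosen below, let $t_0$ exceed the maximum of $\nu$ on $\{|\phi|\le3R\}$. A \emph{weight} is a smooth nondecreasing function $g=g(\nu)$ that vanishes for $\nu\le t_0$ and is constant for large $\nu$. Put $Q_g=e^{-g}Qe^g$ and $D_g=Q_g+Q_g^*$.

\begin{prop}\label{prop_weight}
There are $R$ and $C$ such that, for every weight $g$,
$$
 \|\psi\|\le C\big(\|D_g\psi\|+\|1_{|x|\le2R}\,\psi\|\big),\qquad\psi\in\cH_n\cap\dom D .
$$
In particular, each $D_g$ is Fredholm.
\end{prop}
\begin{proof}
After a cutoff, it is enough to prove $\|\psi\|\le C\|D_g\psi\|$ for smooth $\psi$ with compact support in $|x|>R$. Passing from $Q$ to $Q_g$ replaces $\alpha$ by $\alpha+g'm\phi$. So Lemma \ref{lem_virial} holds for $D_g$, with the same $\Gamma$, whenever $g'\re\la u,m\phi\ra\ge0$.

Fix $c_0\in(0,1]$ with $\nu\ge c_0|\phi|^2$ and $\nu\ge c_0|\phi||m\phi|$. Let $\kappa=\kappa(|\phi|/R)\in[0,1]$ vanish for $|\phi|\le R$ and equal $1$ for $|\phi|\ge2R$. Where $\alpha\ne0$, put
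$$
 v=\frac{\alpha}{|\alpha|}+\kappa\,\frac{m\phi}{|m\phi|}.
$$
For a small $\beta>0$, set $\eta=c_0\beta/6$ and $\gamma=c_0/12$. We consider four regions of $\{|x|>R\}$:
\begin{align*}
 \Omega_1&:\ |\alpha|>\eta|x|,\ \ |v|>\gamma, &
 \Omega_2&:\ |\alpha|>\eta|x|,\ \ |v|<3\gamma,\\
 \Omega_3&:\ |\alpha|<3\eta|x|,\ \ |\phi|>\beta|x|, &
 \Omega_4&:\ |\alpha|<3\eta|x|,\ \ |\phi|<3\beta|x| .
\end{align*}

In the valley $\Omega_4$ we have $|\sigma|\ge|x|/2$ and $|\sigma\phi|\le C\beta|\sigma|$. Take $\tau=\tau_0$ and $u=0$. By Lemma \ref{lem_valley}, $\Gamma-C\mathcal{E}\ge\frac12$ for small $\beta$ and large $R$. We now fix $\beta$. The constants below do not depend on $R$ or $g$.

In $\Omega_1$ take $\tau=0$ and $u=v$. Where $g'\neq0$ we have $\kappa=1$, so $\re\la v,m\phi\ra\ge0$. The error $\mathcal{E}$ is bounded, because $|\nabla\alpha|\le C|x|$. Moreover,
$$
 \re\la v,\alpha\ra=\tfrac12|\alpha|\,(|v|^2+1-\kappa^2)\ge cR .
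$$

In $\Omega_2$ and $\Omega_3$ take $\tau=-\sigma/|x|$ and $u=0$. Then $\mathcal{E}$ is bounded, and
$$
 \Gamma\ge\big(\nu-\la\phi,\alpha\ra\big)/|x|-C .
$$
In $\Omega_2$ we have $\kappa\ge\frac34$. So $|\phi|\ge R$ and $\la\phi,\alpha\ra\le(3\gamma-\kappa c_0)|\alpha||\phi|\le-\frac12c_0\eta|x||\phi|$. In $\Omega_3$ we have $|\phi|\ge\beta R$ and $\nu-\la\phi,\alpha\ra\ge\frac12c_0\beta|x||\phi|$. Thus $\Gamma-C\mathcal{E}\ge cR$ in each of $\Omega_1,\Omega_2,\Omega_3$ when $R$ is large.

Replacing the thresholds by $2\eta,2\gamma,2\beta$, and allowing equality, gives four smaller sets that still cover $\{|x|>R\}$. Choose invariant cutoffs $0\le\chi_j\le1$, supported in $\Omega_j$ and equal to $1$ on these sets. Their gradients can be bounded independently of $R$, since this is true of $|\alpha|/|x|$, of $|\phi|/|x|$, and of $v$ on $\Omega_1\cup\Omega_2$. Lemma \ref{lem_virial} gives
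$$
 \|\chi_j\psi\|\le\frac CR\big(\|D_g\psi\|+\|\psi\|\big)\quad(j\le3),\qquad
 \|\chi_4\psi\|\le C\big(\|D_g\psi\|+\||\nabla\chi_4|\psi\|\big).
$$
Since $|\nabla\chi_4|\le C(\chi_1+\chi_2+\chi_3)$, summing yields $\|\psi\|\le C\|D_g\psi\|+CR^{-1}\|\psi\|$. It remains to take $R$ large.
\end{proof}

\subsection{Removing the growth condition}

For $t\ge t_0$, let $\cZ_t$ be the space of $v\in\cH_n$ that are supported in $\{\nu\le t\}$ and satisfy $Q^*v=0$.

\begin{lem}\label{lem_support}
{\rm(i)} If $\psi\in\ker Q$ is orthogonal to $\cZ_t$, then $\psi\in\ran Q$.

{\rm(ii)} If $v$ is supported in $\{\nu\le t\}$ and orthogonal to $\ker Q$, then $v=Q^*u$ for some $u$ supported in $\{\nu\le t\}$ with $\|u\|\le C_t\|v\|$.
\end{lem}
\begin{proof}
Let $g_1$ be a weight that vanishes exactly for $\nu\le t$, and put $g_k=kg_1$. We claim that, for large $k$,
\begin{equation}\label{uniform}
 \|f\|\le C_t\|Q_{g_k}^*f\|\qquad\text{if } f\in\dom D,\quad Q_{g_k}f=0,\quad f\perp\cZ_t .
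\end{equation}
Otherwise, along a subsequence, there are such unit vectors $f_k$ with $D_{g_k}f_k\to0$ and with a weak limit $f$. By ellipticity the convergence is strong on $|x|\le2R$, so $f\neq0$ there by Proposition \ref{prop_weight}. The vectors $e^{-g_k}f_k$ converge weakly to $f'=1_{\nu\le t}f$, and $Q^*e^{-g_k}f_k=e^{-g_k}Q_{g_k}^*f_k\to0$. So $f'\in\cZ_t$ and $\|f'\|^2=\lim\la f_k,f'\ra=0$, a contradiction.

Since $g_k=0$ on $\{\nu\le t\}$, we have $\ran Q_{g_k}\perp\cZ_t$. For (i), write $e^{-g_k}\psi$ as the sum of an element of $\ran Q_{g_k}$ and some $f\in\ker D_{g_k}$. Then $f\perp\cZ_t$, so $f=0$ by \eqref{uniform}.

For (ii), note that $v\perp\ker Q_{g_k}$. So $v=Q_{g_k}^*f_k$ with $f_k\in\ran Q_{g_k}$, and $\|f_k\|\le C_t\|v\|$ by \eqref{uniform}. Any weak limit point $u$ of $e^{-g_k}f_k$ has the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_positive}]
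We show that $\ker D$ maps bijectively to the cohomology of $\cC$ in the sector $n$. If $\omega\in\ker D$ is exact in $\cC$, integration by parts gives $\omega\perp\cZ_t$. By (i), $\omega\in\ran Q$, and hence $\omega=0$.

Now let $\psi\in\cC$ be closed. If $v\in\bigcup_t\cZ_t$ is orthogonal to $\ker D$, then it is orthogonal to $\ker Q$, and (ii) gives $\la\psi,v\ra=0$. So after subtracting an element of the finite-dimensional space $\ker D$, we may assume that $\psi\perp\cZ_t$ for all $t$. We must show that $\psi$ is exact in $\cC$.

Let $u\in\dom Q^*$ be supported in $\{\nu\le t\}$. By (ii), $u$ differs by an element of $\cZ_t$ from a vector with the same support condition and with norm at most $C_t\|Q^*u\|$. Hence $|\la\psi,u\ra|\le C\|Q^*u\|$. The Riesz theorem gives $\eta_t\in\cH_n$ with $Q\eta_t=\psi$ on $\{\nu<t\}$.

By (ii) again, $\eta_{t+1}-\eta_t$ is orthogonal to every $v\perp\ker Q$ supported in $\{\nu\le t-1\}$. On that set it can therefore be approximated in norm by elements of $\ker Q$. Correcting the $\eta_t$ successively by such elements, for large integers $t$, we obtain a sequence that converges on every set $\{\nu\le t'\}$. Its limit $\eta\in\cC$ satisfies $Q\eta=\psi$.
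\end{proof}

\section{Residue formula for Euler characteristics}

We derive the geometric formula in the form used above. Formulas of this kind are known \cite{JK,SV,Ontani}. The first lemma uses Brion's summation argument \cite{Brion}, and the second is a $K$-theoretic version of Martin's reduction to the maximal torus \cite{Martin}.

Let $F\times U(1)$ act on $V$, with the second factor acting by scalars $z$. For a finite-dimensional graded representation $E$ of $G\times F$, put
$$
 \chi_G(E)=\sum_i(-1)^i\ch H^i(V^s,\mathcal{O}\otimes E)^G,
$$
using algebraic cohomology and graded characters of $F\times U(1)$. These cohomology groups are finitely generated over $\C[V]^G$. Their weight spaces are therefore finite-dimensional, and their characters are rational functions. We define $\chi_T$ in the same way from the $T$-stable locus. It refines to a rational function of the independent variables $y_1,\dots,y_N$.

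\begin{lem}\label{lem_toric}
With $\Lambda(\fg/\ft_\C)$ graded by degree,
$$
 \chi_T\big(M\otimes\Lambda(\fg/\ft_\C)\big)=|W|\,\mathcal{J}.
$$
If $m$ is projective, this function is regular at a generic point of $F$.
\end{lem}
\begin{proof}
By linearity it is enough to treat a single character $t^b$ of $T$. The $T$-stable locus is covered by the affine sets $U_S=\{\phi_i\ne0,\ i\in S\}$, with $S$ as in \eqref{JK}. We compute $\chi_T$ from the \v{C}ech complex of this cover.

If a formal series $f$ satisfies $Pf=P'$ for Laurent polynomials $P\neq0$ and $P'$, assign to it the sum $P'/P$. This assignment is linear. An intersection of two or more of the $U_S$ carries a nonconstant invertible $T$-invariant monomial, so its character has sum zero.

The invariant sections on $U_S$ are spanned by the monomials $\phi^k$ with $\sum k_iq_i=b$ and $k_j\ge0$ for $j\notin S$. Such a monomial has character $\prod y_i^{-k_i}$. Fix the $k_j$, $j\notin S$, and average $t^{\,b-\sum_{j\notin S}k_jq_j}$ over the $|\det q_S|$ solutions of $t^{q_i}y_i=1$, $i\in S$. The result is $\prod_{i\in S}y_i^{-k_i}$ if the remaining exponents $k_i$ are integers, and zero otherwise. Summing over the $k_j$ gives the term $S$ of \eqref{JK}.

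For the last statement, apply \eqref{nofixed} to $T$. It shows that $\C[V]^T$ is finite over a subalgebra generated by monomials $\phi^k$ with $\sum k_im_i\neq0$. So the denominator of $\chi_T$ can be taken to be a product of the corresponding factors $1-\prod y_i^{-k_i}$, none of which vanishes identically on $F$.
\end{proof}

\begin{lem}\label{lem_abel}
We have $\chi_G(M)=\mathcal{J}\big|_{y_i\to zy_i}$.
\end{lem}
\begin{proof}
Let $\theta$ be a character of $G$ in the phase of $\zeta$. For $k\in\mathbb{Z}$, consider the characters of $F\times U(1)$
$$
 A_k=\chi_G(M\otimes\theta^k),\qquad
 A'_k=|W|^{-1}\chi_T\big(M\otimes\Lambda(\fg/\ft_\C)\otimes\theta^k\big).
$$
For large $k$, Serre's theorems show that the higher cohomology vanishes in both cases, and that the invariant sections are the invariant polynomial maps on all of $V$. The identity $A_k=A_k'$ is then Weyl's integration formula, applied to $\C[V]\otimes M\otimes\theta^k$.

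For some $d>0$ there are finitely many $G$-equivariant polynomials $V\to\theta^d$ with no common zero on $V^s$. We may take them to be eigenvectors of $F\times U(1)$. Their Koszul complex is exact on $V^s$. Hence the sequence $(A_k)$ is annihilated by an operator $\prod_j(1-c_j\mathsf{S})$, where $(\mathsf{S}A)_k=A_{k-d}$ and each $c_j$ is a monomial in $(y,z)$. The same argument for $T$ applies to $(A'_k)$.

The difference $A_k-A_k'$ is thus annihilated by such a product, and it vanishes for large $k$. Since the $c_j$ are invertible, the recurrence can be solved downwards, and $A_0=A_0'$. Lemma \ref{lem_toric} completes the proof.
\end{proof}

\end{document}
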